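\documentclass[11pt,centertags,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=15.2cm,top=3.5cm,bottom=3.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\ddc}{dd^c}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dw}{\mathbin{\dot\wedge}}
\newcommand{\eps}{\epsilon}

\title{\bf All components of Lelong upper-level sets:\\ an optimal volume bound and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

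\begin{document}
\maketitle

\begin{abstract}
We bound the volumes of all irreducible components, maximal or not, of all Lelong upper-level sets of a closed positive current on a compact K\"ahler manifold. The weights in the bound are optimal. We also prove a converse. Together, these results determine, up to a constant factor, the least mass of a current whose Lelong numbers dominate a given function. They also answer a question of Do and Vu.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} Lelong number, self-intersection inequality, mass concentration.

\smallskip
\noindent\textbf{\textit{Mathematics Subject Classification 2010:}} 32U15, 32U25, 32Q15.

\section{Introduction}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n\ge2$. If $R$ is a closed positive current of bi-dimension $(m,m)$, we write $\{R\}$ for its class and $\|R\|:=\int_XR\wedge\omega^m$ for its mass. If $V$ is an irreducible analytic set, $\nu(R,V)$ is the generic Lelong number of $R$ along $V$, and $\vol(V):=\|[V]\|$.

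Fix an analytic subset $Y$ of $X$ and a closed positive current $T$ of bi-degree $(p,p)$, where $1\le p\le n-1$. By Siu's theorem \cite{Siu}, the set $E_c:=\{x:\nu(T,x)\ge c\}$ is analytic. For an irreducible analytic set $V\subset Y$ and $k>\dim V$, we define the \emph{local jumping number}
\[
b_k(V):=\sup\{\nu(T,Z):\ Z \text{ irreducible analytic},\ V\subset Z\subset Y,\ \dim Z\ge k\},
\]
with $\sup\varnothing:=0$. We have $b_{k+1}(V)\le b_k(V)\le\nu(T,V)$. For $x\in Y$ we put $b_k(x):=b_k(\{x\})$.

\begin{theorem}\label{th-main}
There is a constant $C$, depending only on $(X,\omega)$, with the following property. For all $T$ and $Y$ as above, every closed positive current $R$ of bi-dimension $(m,m)$ supported in $Y$, and every $0\le l\le m$,
\begin{equation}\label{eq-main}
\sum_{V}\nu(R,V)\prod_{k=l+1}^{m}\big(\nu(T,V)-b_k(V)\big)\,\vol(V)\le C\,\|R\|\,\|T\|^{m-l}.
\end{equation}
The sum runs over all irreducible analytic subsets $V$ of $Y$ of dimension $l$.
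\end{theorem}

For $l<m$, the product in \eqref{eq-main} is positive exactly when $V$ is an irreducible component of $Y\cap E_c$ for some $c>0$. Thus the components of all upper-level sets are counted in a single sum. Example \ref{ex-weights} shows that the product is optimal, up to a dimensional factor, for every choice of the Lelong number and the jumping numbers.

Take $Y=W$ irreducible of dimension $m$ and $R=[W]$. If $V$ is maximal among the irreducible subsets of $W$ with $\nu(T,V)>\nu(T,W)$, then $b_k(V)=\nu(T,W)$ for $l<k\le m$. Keeping only these $V$ in \eqref{eq-main}, and bounding the multiplicity $\nu([W],V)$ below by $1$, we get
\[
\sum_{V\text{ maximal},\ \dim V=l}\big(\nu(T,V)-\nu(T,W)\big)^{m-l}\vol(V)\le C\vol(W)\|T\|^{m-l}.
\]
This is the main theorem of Do and Vu \cite[Theorem 1.1]{DV}, in the stronger form due to Su and Vu \cite[Theorem 3.7]{SV}.

The estimate for Lelong filtrations in \cite[Theorem 1.4]{DV} reaches non-maximal components, but its weights are products of successive differences along a chain. On a surface, for instance, suppose that a point of Lelong number $1$ lies on just one curve of positive Lelong number $\delta$. Its weight is $\delta(1-\delta)$ there and $1-\delta$ in \eqref{eq-main}. The self-intersection inequalities of Demailly \cite[Theorem 1.7]{De92}, M\'eo \cite{Meo}, Parra \cite{Parra} and Vigny \cite{Vigny} use thresholds that are independent of $V$, such as $\sup_xb_k(x)$. They lose the components whose Lelong numbers lie below these thresholds.

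The choice $Y=X$, $R=T$ gives the following.

\begin{corollary}\label{cor-q}
Let $T$ be of bi-dimension $(q,q)$ with $1\le q\le n-1$, and let $0\le l\le q$. Then
\[
\sum_{\dim V=l}\nu(T,V)\prod_{k=l+1}^{q}\big(\nu(T,V)-b_k(V)\big)\vol(V)\le C\|T\|^{q+1-l}.
\]
In particular, the sum of $\nu(T,V)^{q+1-l}\vol(V)$ over the maximal components of dimension $l$ is at most $C\|T\|^{q+1-l}$.
\end{corollary}

The exponent $q+1-l$ is the best possible, and it replaces the exponent $n-l$ of \cite[Corollary 1.2]{DV}. M\'eo and Vigny obtained it for the components lying above their thresholds.

Theorem \ref{th-main} comes from an inequality in cohomology, which involves no unknown constant. Let $\pi:\P(T^*X)\to X$ be the bundle of hyperplanes of $TX$. Fix a smooth closed $(1,1)$-form $\eta\ge0$ such that $c_1(\mathcal O_{TX}(1),h)+\pi^*\eta\ge0$ for some smooth metric $h$. A large multiple of $\omega$ always works, and $\eta=0$ works if $X$ is homogeneous. We write $\langle\cdots\dw R\rangle$ for the non-pluripolar product relative to $R$ (see \cite{Vu}). For classes, $\beta\le\beta'$ means that $\beta'-\beta$ contains a closed positive current.

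\begin{theorem}\label{th-coh}
Let $T,Y,R,m$ be as in Theorem \ref{th-main}, with $T$ of bi-degree $(1,1)$ and of class $\alpha$, and let $0\le l<m$. Let $t_{l+1},\dots,t_m\ge0$. Assume that, for each $k$, either $\alpha+t_k\{\eta\}$ is nef or $b_k(x)\le t_k$ for all $x\in Y$. Then
\begin{multline*}
\sum_{V}\nu(R,V)\prod_{k=l+1}^{m}\big(\nu(T,V)-b_k(V)\big)\{[V]\}\\
\le\{R\}\wedge\bigwedge_{k=l+1}^m\big(\alpha+t_k\{\eta\}\big)-\Big\{\Big\langle\bigwedge_{k=l+1}^m(T+t_k\eta)\dw R\Big\rangle\Big\}.
\end{multline*}
The sum runs over the irreducible $V\subset Y$ of dimension $l$ with $b_k(V)\le t_k$ for all $l<k\le m$.
\end{theorem}

For $\alpha$ nef, $Y=W$, $R=[W]$ and $t_k=0$, we recover the sharp inequality \cite[Theorem 1.1]{SV}, with the multiplicity of $W$ along $V$ as an extra factor on the left. For $t_k=\sup_xb_k(x)$, every $V$ is counted. In particular, $C=1$ works in \eqref{eq-main} for $(1,1)$-currents on $\P^n$ with the Fubini--Study form.

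We turn to the converse. Fix $\kappa\ge0$ such that the holomorphic bisectional curvature of $\omega$ is at least $-2\kappa$, the metric being normalized as in Section \ref{sec-converse}. Let $\vol(\alpha)$ denote the volume of a big class $\alpha$ (see \cite{Bo}). It equals $\int_X\alpha^n$ when $\alpha$ is also nef.

\begin{theorem}\label{th-exist}
Let $\alpha$ be a big $(1,1)$-class containing a smooth form $\theta\le a\omega$, where $a>0$. Let $(V_j)$ be a countable family of irreducible analytic sets of dimensions $l_j<n$, and let $\lambda_j>0$ satisfy
\begin{equation}\label{eq-exist}
\sum_j\binom n{l_j}(a+\kappa\lambda_j)^{l_j}\lambda_j^{\,n-l_j}\vol(V_j)\le\vol(\alpha).
\end{equation}
Then $\alpha$ contains a closed positive current $T$ with $\nu(T,V_j)\ge\lambda_j$ for every $j$.
\end{theorem}

The coefficient $\binom n{l_j}$ cannot be lowered (Example \ref{ex-binom}). For points in a big and nef class, Theorem \ref{th-exist} is Demailly's criterion \cite[Corollary 6.8]{De93}. For hypersurfaces it is akin to the transcendental Morse inequality, recently proved by Tosatti \cite{Tos}. On $\P^n$, statements of this kind can be obtained by counting conditions on polynomials, as in Chardin \cite{Ch}. That method is unavailable on a general K\"ahler manifold.

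The upper bound and its converse match. For a function $f:X\to[0,\infty)$, put
\[
\mathcal M(f):=\inf\{\|T\|:\ T\text{ closed positive of bi-degree }(1,1),\ \nu(T,\cdot)\ge f\}.
\]
A \emph{cover} of $f$ is a countable family of irreducible analytic sets $Z_i\ne X$ and numbers $\mu_i>0$ such that $f\le\sup_i\mu_i\one_{Z_i}$. Put
\[
\mathcal H(f):=\inf\Big\{A>0:\ \sum_i(\mu_i/A)^{\codim Z_i}\vol(Z_i)\le1\text{ for some cover of }f\Big\}.
\]
In both definitions $\inf\varnothing=\infty$.

\begin{theorem}\label{th-two}
There is a constant $C$, depending only on $(X,\omega)$, such that for every $f$,
\[
C^{-1}\mathcal H(f)\le\mathcal M(f)\le C\,\mathcal H(f).
\]
In particular, $f$ is dominated by the Lelong numbers of a closed positive $(1,1)$-current if and only if it has a cover with $\sum_i\mu_i^{\codim Z_i}\vol(Z_i)<\infty$.
\end{theorem}

In \cite[Problem 1.5]{DV}, Do and Vu consider sets $V_j$, none contained in another, with $\sum_j\lambda_j^{\codim V_j}\vol(V_j)<\infty$. They ask for a closed positive $(1,1)$-current $T$ such that $\nu(T,V_j)\ge\lambda_j$ and each $V_j$ is a maximal component. By Theorem \ref{th-two}, the first requirement can always be met. The two together cannot, even for points in $\P^2$ (Example \ref{ex-max}). Theorem \ref{th-exist} gives a sufficient condition for meeting the first requirement in a prescribed big class. We do not characterize the families that can be made maximal, nor the functions dominated by currents of a fixed higher bi-degree.

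To prove Theorem \ref{th-coh}, we intersect $R$ repeatedly with attenuated copies of $T$, as in \cite{De92,Meo,Vigny}. The new step is to split the current along the level sets of $\nu(T,\cdot)$ before each intersection, and to attenuate $T$ by a different amount on each piece. This is an analytic counterpart of the intersection trees of Liu \cite{Liu}. Density currents are not needed. Theorem \ref{th-exist} uses the mass concentration method of \cite{De93,DP}. We compare the solution of a Monge--Amp\`ere equation with a barrier through the maximum principle, in the spirit of \cite{GPT}. Doubling the variables lets us treat the singular points of $V_j$ like the smooth ones.

\section{Proofs of Theorems \ref{th-main} and \ref{th-coh}}

We put $\ddc:=\frac i\pi\partial\bar\partial$ and use the following facts from \cite[Chapter III]{Debook}. Let $R$ be closed positive of bi-dimension $(k,k)$ and let $Z$ be analytic. Then $\one_ZR$ is closed, and it vanishes if $\dim Z<k$. It equals $\nu(R,Z)[Z]$ if $Z$ is irreducible of dimension $k$. The map $R\mapsto\nu(R,x)$ is additive and upper semi-continuous for the weak topology. If $k\ge1$ and $z$ are coordinates centred at $x$, then
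\begin{equation}\label{eq-lelong}
\nu(\ddc\log|z|\wedge R,x)=\nu(R,x),\qquad\nu(\omega\wedge R,x)=0.
\end{equation}
Finally, $\nu(R,x)\le C\|R\|$ with $C$ depending only on $(X,\omega)$. Hence $\vol(V)\ge C^{-1}$ for every irreducible $V$.

Until the proof of Theorem \ref{th-main}, $T=\theta+\ddc\psi$ is a closed positive $(1,1)$-current of class $\alpha$, with $\theta$ smooth. We need Demailly's attenuation theorem.

\begin{theorem}[{\cite[Theorem 1.1]{De92}}]\label{th-att}
For every $c>0$ there are quasi-psh functions $\psi_j$ decreasing to $\psi$ and numbers $\eps_j\downarrow0$ such that $\psi_j$ is smooth on $X\setminus E_c$,
\[
\theta+c\eta+\eps_j\omega+\ddc\psi_j\ge0,\qquad\text{and}\qquad\nu(\psi_j,\cdot)=\max\{\nu(T,\cdot)-c,0\}.
\]
\end{theorem}

The relative non-pluripolar product $\langle T\dw R\rangle$ is the increasing limit, as $M\to\infty$, of
\[
\one_{\{\psi>-M\}}\big(\theta+\ddc\max\{\psi,-M\}\big)\wedge R.
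\]
By \cite[Section 3]{Vu}, it is closed, positive and additive in $R$. It has no mass on $\{\psi=-\infty\}$, and it vanishes if $R$ is carried by that set. Products of several currents are obtained by iterating this operation \cite[Proposition 3.5]{Vu}.

\begin{lemma}\label{le-inter}
Let $S$ be a closed positive $(1,1)$-current which is smooth outside an analytic set $E$. Let $R$ be closed positive of bi-dimension $(k,k)$, $k\ge1$, with no mass on $E$. Then there is a closed positive current $Q$ in $\{S\}\wedge\{R\}$, supported in $\Supp R$ and equal to $S\wedge R$ on $X\setminus E$, such that
\[
\nu(Q,x)\ge\nu(S,x)\,\nu(R,x)\quad\text{for all }x\in X.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of closed positive currents in $\{S\}\wedge\{R\}$ that are supported in $\Supp R$ and equal to $S\wedge R$ on $X\setminus E$. It is weakly compact. For $x\in X$ and $0<s<1$, the condition
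\begin{equation}\label{eq-s}
\nu(Q,x)\ge s\,\nu(S,x)\,\nu(R,x)
\end{equation}
defines a closed subset of $\mathcal K$. By the finite intersection property, it is enough to fix $s$ and a finite set $F\subset\{\nu(S,\cdot)>0\}$, and to find $Q\in\mathcal K$ satisfying \eqref{eq-s} on $F$. Note that $F\subset E$.

Write $S=\sigma+\ddc\varphi$ with $\sigma$ smooth. Choose a quasi-psh function $g$, smooth outside $F$ and equal to $s\,\nu(S,x)\log|z|$ near each $x\in F$. Take $A>0$ with $\sigma\ge-A\omega$ and $\sigma+\ddc g\ge-A\omega$. The function $\varphi_j:=\max\{\varphi,g-j\}$ is locally bounded outside $F$. Since $s<1$, it equals $g-j$ near $F$. So
\[
Q_j:=(\sigma+\ddc\varphi_j)\wedge R
\]
is well defined, lies in $\{S\}\wedge\{R\}$ and is supported in $\Supp R$. The currents $Q_j+A\omega\wedge R$ are closed and positive, and their mass is independent of $j$. By \eqref{eq-lelong}, their Lelong number at $x\in F$ is at least $s\,\nu(S,x)\nu(R,x)$. Let $Q$ be a cluster value of $(Q_j)$.

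The open sets $\Omega_j:=\{x\notin E:\varphi(x)>g(x)-j\}$ increase to $X\setminus E$, and $Q_j=S\wedge R\ge0$ on $\Omega_j$. Therefore $Q=S\wedge R$ on $X\setminus E$, and
\[
Q_j\ge-A\,\one_{X\setminus\Omega_j}\,\omega\wedge R.
\]
The right-hand side tends to $0$ in mass, because $R$ has no mass on $E$. Thus $Q\ge0$ and $Q\in\mathcal K$. Semi-continuity gives \eqref{eq-s} on $F$ for $Q+A\omega\wedge R$, and hence for $Q$ by \eqref{eq-lelong}.
\end{proof}

\begin{lemma}\label{le-c}
Let $c>0$, and let $R$ be closed positive of bi-dimension $(k,k)$, $k\ge1$, with no mass on $E_c$. Then there is a closed positive current $Q$ in $(\alpha+c\{\eta\})\wedge\{R\}$, supported in $\Supp R$, such that
\[
Q\ge\langle(T+c\eta)\dw R\rangle\qquad\text{and}\qquad\nu(Q,\cdot)\ge\big(\nu(T,\cdot)-c\big)\nu(R,\cdot).
\]
\end{lemma}

\begin{proof}
Take $\psi_j,\eps_j$ from Theorem \ref{th-att} and put $\theta_j:=\theta+c\eta+\eps_j\omega$. Lemma \ref{le-inter}, applied to $\theta_j+\ddc\psi_j$ and $R$, gives currents $Q_j$ of bounded mass. Passing to a subsequence, we may assume that $Q_j\to Q$. The class, the support and the Lelong numbers of $Q$ are as required.

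Fix $M$, and put $h_j:=\max\{\psi_j+M,0\}$ and $h:=\max\{\psi+M,0\}$. Since $\psi=-\infty$ on $E_c$, the set $\{h>0\}$ lies in the open set $\{\psi_j>-M\}\setminus E_c$. On the latter, $Q_j=(\theta_j+\ddc h_j)\wedge R$. Hence
\[
h\,Q_j=h\,(\theta_j+\ddc h_j)\wedge R\quad\text{on }X.
\]
The $h_j$ are bounded, uniformly quasi-psh, and decrease to $h$. By the Bedford--Taylor convergence theorem \cite[III.3.7]{Debook}, the right-hand side tends to $h(\theta+c\eta+\ddc h)\wedge R$. As $h$ is upper semi-continuous, the limit of $hQ_j$ is at most $hQ$. Dividing by $h$ on $\{h>0\}$, we obtain
\[
Q\ge\one_{\{\psi>-M\}}\big(\theta+c\eta+\ddc\max\{\psi,-M\}\big)\wedge R.
\]
It remains to let $M\to\infty$.
\end{proof}

The next result is the main step. It places no restriction on the mass that $R$ gives to the sets $E_c$.

\begin{proposition}\label{pro-step}
Let $R$ be closed positive of bi-dimension $(k,k)$, $k\ge1$, supported in $Y$. Let $t\ge0$, and assume that either $\alpha+t\{\eta\}$ is nef or $b_k(x)\le t$ for all $x\in Y$. Then there is a closed positive current $Q$ in $(\alpha+t\{\eta\})\wedge\{R\}$, supported in $Y$, such that $Q\ge\langle(T+t\eta)\dw R\rangle$ and
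\[
\nu(Q,x)\ge\big(\nu(T,x)-b_k(x)\big)\,\nu(R,x)\quad\text{for every }x\in Y\text{ with }b_k(x)\le t.
\]
\end{proposition}

\begin{proof}
If $x\in Y$ and $c>b_k(x)$, then $Y\cap E_c$ has dimension less than $k$ at $x$. Hence
\begin{equation}\label{eq-vanish}
\one_{E_c}R=0\ \text{ near }x\qquad\text{whenever }c>b_k(x).
\end{equation}
Fix $0<\delta<1$, put $N:=\lfloor t/\delta\rfloor$, and recall that $E_0=X$. Decompose
\[
R=\sum_{i=0}^NR_i+R',\qquad R_i:=\one_{E_{i\delta}\setminus E_{(i+1)\delta}}R,\qquad R':=\one_{E_{(N+1)\delta}}R.
\]
All these currents are closed and positive. Let $Q_i$ be given by Lemma \ref{le-c} for $R_i$ and $c=(i+1)\delta$.

If $b_k\le t$ on $Y$, then $R'=0$ by \eqref{eq-vanish}, and we put $Q':=0$. Otherwise $\alpha+t\{\eta\}$ is nef, and we let $Q'$ be the product of $R'$ with a K\"ahler form in $\alpha+t\{\eta\}+\delta\{\omega\}$. Define
\[
Q^\delta:=\sum_{i=0}^N\big(Q_i+(t-i\delta)\,\eta\wedge R_i\big)+Q'.
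\]
This is a closed positive current supported in $Y$. Its class is
\[
(\alpha+t\{\eta\})\wedge\{R\}+\delta\,\{\eta\}\wedge\{R-R'\}+\delta\,\{\omega\}\wedge\{R'\},
\]
which tends to $(\alpha+t\{\eta\})\wedge\{R\}$ as $\delta\to0$. The current $R-R_0$ is carried by $\{\psi=-\infty\}$, so
\[
Q^\delta\ge Q_0+t\eta\wedge R_0\ge\langle(T+t\eta)\dw R_0\rangle=\langle(T+t\eta)\dw R\rangle.
\]

Now let $x\in Y$ with $b_k(x)\le t$. By \eqref{eq-vanish}, near $x$ the current $R$ is the sum of those $R_i$ for which $i\delta\le b_k(x)$. Therefore
\[
\nu(Q^\delta,x)\ge\sum_{i\delta\le b_k(x)}\big(\nu(T,x)-(i+1)\delta\big)\nu(R_i,x)\ge\big(\nu(T,x)-b_k(x)-\delta\big)\nu(R,x).
\]
Any cluster value $Q$ of $Q^\delta$ as $\delta\to0$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-coh}]
\textbf{Step 1.} Put $R^{(m)}:=R$. For $k=m,\dots,l+1$, let $R^{(k-1)}$ be the current given by Proposition \ref{pro-step} for $R^{(k)}$ and $t_k$. Then $R^{(l)}$ is closed positive of bi-dimension $(l,l)$, and its class is $\{R\}\wedge\bigwedge_k(\alpha+t_k\{\eta\})$. By induction,
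\[
R^{(l)}\ge P:=\Big\langle\bigwedge_{k=l+1}^m(T+t_k\eta)\dw R\Big\rangle.
\]
Moreover, if $x\in Y$ satisfies $b_k(x)\le t_k$ for all $l<k\le m$, then
\begin{equation}\label{eq-point}
\nu(R^{(l)},x)\ge\nu(R,x)\prod_{k=l+1}^m\big(\nu(T,x)-b_k(x)\big).
\end{equation}

\smallskip\noindent
\textbf{Step 2.} Let $V\subset Y$ be irreducible of dimension $l$. The sets $Y\cap E_c$, for rational $c>0$, have countably many irreducible components in all. Let $V^\circ$ be the complement in $V$ of those components which do not contain $V$. By Baire's theorem, $V^\circ$ is dense in $V$.

We claim that $b_k(x)=b_k(V)$ for $x\in V^\circ$ and $k>l$. Clearly $b_k(x)\ge b_k(V)$. If $0<c<b_k(x)$ is rational, then $x$ lies on a component of $Y\cap E_c$ of dimension at least $k$. This component contains $V$, so $b_k(V)\ge c$. The claim follows.

Suppose now that $V$ occurs in the sum of the theorem, and let $w(V)$ be its coefficient there. By the claim and \eqref{eq-point}, $\nu(R^{(l)},\cdot)\ge w(V)$ on $V^\circ$, and hence on $V$. Thus $\one_VR^{(l)}\ge w(V)[V]$.

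If $w(V)>0$, then $V\subset\{\psi=-\infty\}$, so $P$ has no mass on $V$. Two distinct sets $V$ meet in dimension less than $l$. It follows that $R^{(l)}-P-\sum_Vw(V)[V]$ is a closed positive current. Taking its class proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main} and Corollary \ref{cor-q}]
For $l=m$, the inequality follows from $R\ge\sum_V\nu(R,V)[V]$. Let $l<m$. By \cite[Theorem 3.1]{Vigny}, there is a closed positive $(1,1)$-current of mass at most $C\|T\|$ with the same Lelong numbers as $T$. So we may assume that $p=1$.

The classes of closed positive $(1,1)$-currents of mass $1$ form a bounded set. Hence $\alpha$ contains a smooth form $\theta$ with $-C\|T\|\omega\le\theta\le C\|T\|\omega$. Apply Theorem \ref{th-coh} with every $t_k$ equal to $t:=\sup_X\nu(T,\cdot)\le C\|T\|$, and integrate against $\omega^l$. The left-hand side of \eqref{eq-main} is then at most
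\[
\int_XR\wedge(\theta+t\eta)^{m-l}\wedge\omega^l\lesssim\|R\|\,\|T\|^{m-l}.
\]
The corollary is the case $Y=X$, $R=T$. For a maximal component, all the numbers $b_k(V)$ vanish.
\end{proof}

\section{Proofs of Theorem \ref{th-exist} and its consequences}\label{sec-converse}

We normalize the Riemannian metric so that, at the centre of normal coordinates, it is Euclidean and $\omega=\frac12\ddc|z|^2$. A real $(1,1)$-form is identified with a Hermitian form in such a way that $\omega$ corresponds to $|w|^2$. Then $\ddc\phi$ corresponds to
\[
L\phi(w):=\tfrac12\big(\Hess\phi(w,w)+\Hess\phi(Jw,Jw)\big),
\]
where $J$ is the complex structure. Let $K(\xi,v):=\langle\mathrm{Rm}(\xi,v)v,\xi\rangle$ be the unnormalized sectional curvature. The assumption on $\kappa$ means that
\[
K(\xi,v)+K(J\xi,v)\ge-2\kappa|\xi|^2|v|^2.
\]
Let $d$ be the distance on $X$, and put $d_V:=d(\cdot,V)$. The first two lemmas are standard.

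\begin{lemma}\label{le-yau}
Let $\alpha=\{\theta\}$ be big, and let $F>0$ be smooth with $\int_XF\omega^n<\vol(\alpha)$. Then there is a $\theta$-psh function $u$ with $\sup_Xu=0$ such that, near every point where $u$ is finite, $u$ is smooth and $(\theta+\ddc u)^n\ge F\omega^n$.
\end{lemma}

\begin{proof}
By Boucksom's Fujita approximation \cite[Theorem 1.4]{Bo}, there is a modification $\mu:X'\to X$ with $\mu^*\alpha=\beta+\{[D]\}$, where $D$ is an effective real divisor and $\beta$ is a K\"ahler class with $\int\beta^n>\int_XF\omega^n$. Yau's theorem \cite{Yau} gives a K\"ahler form $\omega'\in\beta$ with $\omega'^n\ge\mu^*(F\omega^n)$. Write
\[
\omega'+[D]=\mu^*\theta+\ddc(u\circ\mu),
\]
where $u$ is $\theta$-psh and $\sup_X u=0$. If $u(y)>-\infty$, the connected compact fibre $\mu^{-1}(y)$ misses $D$. Then $\omega'$ has a smooth potential near this fibre, which is therefore a point. So $\mu$ is biholomorphic above a neighbourhood of $y$, and $\theta+\ddc u=\mu_*\omega'$ there.
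\end{proof}

\begin{lemma}\label{le-tube}
Let $V$ be irreducible of dimension $l<n$. As $r\to0$,
\[
\int_{\{d_V\le r\}}\omega^n\le\Big(\binom nl\vol(V)+o(1)\Big)r^{2(n-l)}.
\]
\end{lemma}

\begin{proof}
Fix $s>0$, and let $V_s$ be the set of points of $V$ at distance at least $s$ from $\Sing V$. The points of the tube having a nearest point in $V_s$ lie in the exponential image of the normal disc bundle of radius $r$ over $V_s$. The Jacobian is $1+o(1)$, and a ball of radius $r$ in $\C^{n-l}$ has $\omega^{n-l}$-volume $r^{2(n-l)}$. So these points contribute at most the stated amount.

The other points are covered by the balls $B(x_i,3r)$, where $(x_i)$ is a maximal $2r$-separated subset of $V\setminus V_s$. The balls $B(x_i,r)$ are disjoint, and $\int_{V\cap B(x_i,r)}\omega^l\gtrsim r^{2l}$ by Lelong's inequality. For small $r$, these points therefore contribute at most
\[
C\,r^{2(n-l)}\int_{V\setminus V_{2s}}\omega^l,
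\]
with $C$ independent of $s$. The last integral tends to $0$ with $s$.
\end{proof}

The following pointwise estimate is the heart of the proof.

\begin{lemma}\label{le-det}
Let $V$ be irreducible of dimension $l<n$, and let $\lambda,\eps>0$. Let $u$ be $\theta$-psh, where $\theta\le a\omega$. Assume that the restriction to $V\times X$ of
\[
\Phi(x,y):=u(y)-\tfrac\lambda2\log\big(d(x,y)^2+\eps^2\big)
\]
attains its maximum at $(x,y)$. Assume also that $u$ is smooth near $y$ and that $d(x,y)$ is less than the injectivity radius of $X$. Then $(\theta+\ddc u)^n\le G\big(d(x,y)^2\big)\,\omega^n$ at $y$, where
\[
G(s):=B^l\Big(B+\frac\lambda{s+\eps^2}\Big)^{n-l-1}\Big(B+\frac{\lambda\eps^2}{(s+\eps^2)^2}\Big),\qquad B:=a+\kappa\lambda.
\]
\end{lemma}

\begin{proof}
The function $\rho:=d^2$ is smooth near $(x,y)$. Put $\phi:=\frac\lambda2\log(\rho+\eps^2)$. Let $\Gamma\subset T_xX$ be the tangent cone of $V$ at $x$. It is an algebraic cone of dimension $l$.

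\smallskip\noindent
\textbf{Step 1.} We show that
\begin{equation}\label{eq-second}
Lu(w)\le L\phi(\xi,w)\qquad\text{for all }\xi\in\Gamma,\ w\in T_yX.
\end{equation}
In local coordinates, there is a holomorphic arc $t\mapsto x+t^k\xi+O(t^{k+1})$ in $V$, for some $k\ge1$. For $\xi=0$, take the constant arc. For $\xi\ne0$, blow up $x$ and take an arc through $[\xi]$ in the strict transform of $V$, not contained in the exceptional divisor. Pair this arc with $t\mapsto y+t^kw$.

The pluriharmonic terms of the second-order Taylor expansion of $\Phi$ average to zero on circles. So the mean of $\Phi$ along the arc over $|t|=s$ is
\[
\Phi(x,y)+\tfrac12s^{2k}L\Phi(\xi,w)+o(s^{2k}).
\]
This is at most $\Phi(x,y)$, which gives \eqref{eq-second}.

\smallskip\noindent
\textbf{Step 2.} Let $\gamma:[0,1]\to X$ be the minimizing geodesic from $x$ to $y$, and let $\tau:T_xX\to T_yX$ be parallel transport along it. Since $\omega$ is K\"ahler, $\tau$ is unitary. Let $\zeta$ be a vector field along $\gamma$. The energy of the path $t\mapsto\exp_{\gamma(t)}(s\zeta(t))$ is at least the squared distance between its end points, with equality at $s=0$. Applying the second variation formula to $\zeta$ and to $J\zeta$, we get
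\[
L\rho\big(\zeta(0),\zeta(1)\big)\le\int_0^1\big(2|\zeta'|^2+2\kappa\rho\,|\zeta|^2\big)\,dt.
\]
Take for $\zeta$ a parallel field, and then $t$ times a parallel field. This gives
\[
L\rho(\xi,\tau\xi)\le2\kappa\rho|\xi|^2,\qquad L\rho(0,w)\le(2+2\kappa\rho)|w|^2.
\]
For every tangent vector $v$ of $X\times X$ at $(x,y)$,
\[
L\phi(v)=\frac\lambda2\,\frac{L\rho(v)}{\rho+\eps^2}-\frac\lambda4\,\frac{d\rho(v)^2+d\rho(Jv)^2}{(\rho+\eps^2)^2}.
\]
Let $H\ge0$ be the Hermitian form of $\theta+\ddc u$ at $y$. These formulas and \eqref{eq-second} yield
\begin{equation}\label{eq-H}
H(w)\le B|w|^2\ \text{ on }\tau(\Gamma),\qquad H(w)\le\Big(B+\frac\lambda{\rho+\eps^2}\Big)|w|^2\ \text{ on }T_yX.
\end{equation}
If $x\ne y$, let $e:=\gamma'(1)/|\gamma'(1)|$. Since $d\rho(0,e)=2\sqrt\rho$, we also have
\begin{equation}\label{eq-e}
H(e)\le B+\frac\lambda{\rho+\eps^2}-\frac{\lambda\rho}{(\rho+\eps^2)^2}=B+\frac{\lambda\eps^2}{(\rho+\eps^2)^2}.
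\end{equation}

\smallskip\noindent
\textbf{Step 3.} Assume that $x\ne y$. The point $x$ minimizes $\rho(\cdot,y)$ on $V$, and $\Gamma$ is stable under multiplication by complex numbers. So $\Gamma$ is orthogonal to $\gamma'(0)$ for the Hermitian product. Hence $\tau(\Gamma)$ lies in the complex hyperplane $e^\perp$.

The restriction of $H$ to $e^\perp$ has at least $l$ eigenvalues not exceeding $B$. Otherwise, the eigenvectors with eigenvalue greater than $B$ would span a subspace of codimension less than $l$ in $e^\perp$. This subspace would meet the $l$-dimensional cone $\tau(\Gamma)$ outside $0$, contrary to \eqref{eq-H}. Since $H\ge0$, we have
\[
\det H\le H(e)\det(H|_{e^\perp}).
\]
With \eqref{eq-H} and \eqref{eq-e}, this gives $\det H\le G(\rho)$. If $x=y$, the same count of eigenvalues in $T_yX$ gives $\det H\le B^l(B+\lambda\eps^{-2})^{n-l}=G(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-exist}]
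\textbf{Step 1.} Assume first that the family is finite and that \eqref{eq-exist} is strict. Put $p_j:=n-l_j$ and $B_j:=a+\kappa\lambda_j$. For $0<\eps<1$, let $G_{j,\eps}$ be the function $G$ of Lemma \ref{le-det} for $(V_j,\lambda_j)$. It is decreasing. Expanding the product, we get for $0\le s\le1$
\[
G_{j,\eps}(s)\le\frac{B_j^{l_j}\lambda_j^{p_j}\eps^2}{(s+\eps^2)^{p_j+1}}+\frac{C_1}{(s+\eps^2)^{p_j-1}},
\]
with $C_1$ independent of $\eps$. For every integer $p\ge1$, the derivative of $\big(s/(s+\eps^2)\big)^p$ is $p\,s^{p-1}\eps^2(s+\eps^2)^{-p-1}$. Hence, for $r\le1$,
\[
\int_0^{r^2}G_{j,\eps}(s)\,p_js^{p_j-1}\,ds\le B_j^{l_j}\lambda_j^{p_j}+nC_1r^2.
\]
Since $G_{j,\eps}$ is decreasing, Lemma \ref{le-tube} and the layer-cake formula now give
\[
\int_{\{d_{V_j}\le r\}}G_{j,\eps}(d_{V_j}^2)\,\omega^n\le\binom n{l_j}B_j^{l_j}\lambda_j^{p_j}\vol(V_j)+o(1)
\]
as $r\to0$, \emph{uniformly in $\eps$}. We can therefore fix $r>0$, smaller than the injectivity radius and independent of $\eps$, such that
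\[
g_\eps:=\sum_j\one_{\{d_{V_j}\le r\}}\,G_{j,\eps}(d_{V_j}^2)\qquad\text{satisfies}\qquad\int_Xg_\eps\,\omega^n<\vol(\alpha).
\]
The function $g_\eps$ is bounded and upper semi-continuous. So there is a smooth $F_\eps>g_\eps$ with $\int_XF_\eps\omega^n<\vol(\alpha)$. Let $u_\eps$ be given by Lemma \ref{le-yau} for $F_\eps$.

\smallskip\noindent
\textbf{Step 2.} Fix $j$. The upper semi-continuous function
\[
u_\eps(y)-\tfrac{\lambda_j}2\log\big(d(x,y)^2+\eps^2\big)
\]
attains its maximum on $V_j\times X$ at some point $(x,y)$. There $u_\eps(y)$ is finite and $d(x,y)=d_{V_j}(y)$. If $d(x,y)\le r$, Lemma \ref{le-det} gives $F_\eps(y)\le g_\eps(y)$, a contradiction. So $d(x,y)>r$. Since $u_\eps\le0$, the maximum is at most $-\lambda_j\log r$. Thus
\[
u_\eps\le\tfrac{\lambda_j}2\log\big(d_{V_j}^2+\eps^2\big)-\lambda_j\log r\qquad\text{on }X,\text{ for every }j.
\]
As $\sup_Xu_\eps=0$, the family $(u_\eps)$ converges in $L^1$ to a $\theta$-psh function $u$ along some sequence $\eps\to0$. The limit satisfies $u\le\lambda_j\log(d_{V_j}/r)$. Hence $T:=\theta+\ddc u$ has Lelong number at least $\lambda_j$ at every point of $V_j$.

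\smallskip\noindent
\textbf{Step 3.} In the general case, keep the indices $j\le N$ and replace $\lambda_j$ by $(1-1/N)\lambda_j$, where $N\ge2$. Then \eqref{eq-exist} is strict, and the preceding steps give a closed positive current $T_N\in\alpha$. By the semi-continuity of Lelong numbers, any cluster value of $(T_N)$ satisfies the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-two}]
We first bound $\mathcal H(f)$. Let $T\ne0$ be a closed positive $(1,1)$-current with $\nu(T,\cdot)\ge f$. Call an irreducible analytic set $Z$ \emph{dominant} if $\nu(T,Z)>0$ and $\nu(T,Z')\le\frac12\nu(T,Z)$ for every irreducible $Z'\supsetneq Z$. Such a set is proper, since $\nu(T,X)=0$. With $Y=X$, it satisfies $b_k(Z)\le\frac12\nu(T,Z)$ for all $k>\dim Z$. Theorem \ref{th-main} with $R=[X]$ therefore gives
\begin{equation}\label{eq-dom}
\sum_{Z\text{ dominant},\ \dim Z=l}\nu(T,Z)^{n-l}\vol(Z)\lesssim\|T\|^{n-l},\qquad0\le l<n.
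\end{equation}
In particular, there are only countably many dominant sets.

Let $\nu(T,x)>0$, and start from the set $\{x\}$. As long as the current set is not dominant, replace it by a strictly larger irreducible set whose generic Lelong number is more than half as large. After fewer than $n$ steps we reach a dominant set $Z\ni x$ with $\nu(T,x)\le2^n\nu(T,Z)$. So the dominant sets, with the numbers $\mu_Z:=2^n\nu(T,Z)$, form a cover of $f$. By \eqref{eq-dom}, $\mathcal H(f)\lesssim\|T\|$.

Conversely, let $(Z_i,\mu_i)$ be a cover with $\sum_i(\mu_i/A)^{\codim Z_i}\vol(Z_i)\le1$. The volumes of irreducible analytic sets are bounded below, so $\mu_i/A\le C_2$ for a constant $C_2$ depending only on $(X,\omega)$. Choose $0<\delta\le1$ with
\[
2^n(1+\kappa C_2)^n\,\delta\le\int_X\omega^n.
\]
Then \eqref{eq-exist} holds for $\theta=\omega$, $a=1$ and $\lambda_i:=\delta\mu_i/A$. Theorem \ref{th-exist} gives $T\in\{\omega\}$ with $\nu(T,Z_i)\ge\lambda_i$ for all $i$. The Lelong numbers of $(A/\delta)T$ dominate $f$, so $\mathcal M(f)\le(A/\delta)\int_X\omega^n$.
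\end{proof}

The three examples below show in which sense the results are sharp.

\begin{example}\label{ex-weights}
Let $X=Y=\P^n$ and $0\le l<n$. Choose any numbers
\[
1\ge\beta_l>\beta_{l+1}\ge\dots\ge\beta_n=0.
\]
For $l<k\le n$, put $N_k:=\lceil(\beta_l-\beta_k)^{-1}\rceil$ and $P_k:=z_k^{N_k}-1$. On $\C^n$, define
\[
u:=\sum_{k=l+1}^n(\beta_{k-1}-\beta_k)\log\max_{j\ge k}|P_j|.
\]
The sequence $(N_k)$ is non-increasing, and $(\beta_{k-1}-\beta_k)N_k\le2$. So the trivial extension $T$ of $\ddc u$ to $\P^n$ has mass at most $2n$.

The Lelong number of $T$ at $z\in\C^n$ is $\beta_{k-1}$, where $k\in\{l+1,\dots,n+1\}$ is the least index such that $P_j(z)=0$ for all $k\le j\le n$. These equations define a union of affine subspaces of dimension $k-1$. Hence the closure $V$ of each component of $\{P_{l+1}=\dots=P_n=0\}$ is a linear subspace of dimension $l$ with
\[
\nu(T,V)=\beta_l,\qquad b_k(V)=\beta_k\quad(l<k\le n).
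\]
There are $\prod_kN_k\ge\prod_k(\beta_l-\beta_k)^{-1}$ such subspaces.

Thus, for $R=[X]$, any weight depending only on $\nu(T,V)$ and the $b_k(V)$ for which \eqref{eq-main} holds is at most a constant times ours. Performing the construction in a linear subspace $\P^{q+1}\subset\P^n$ shows the same for Corollary \ref{cor-q}.
\end{example}

\begin{example}\label{ex-binom}
Let $X=\P^l\times\P^{n-l}$, let $\omega$ be the sum of the two Fubini--Study forms, and let $\alpha=\{\omega\}$. We can take $a=1$ and $\kappa=0$, and $\vol(\alpha)=\binom nl$. For $V=\P^l\times\{y\}$, condition \eqref{eq-exist} reads $\lambda\le1$. This condition is also necessary. Indeed, a closed positive current $T\in\alpha$ restricts to a current of mass $1$ on almost every fibre $\{x\}\times\P^{n-l}$. The Lelong number of the restriction at $y$ is at least $\nu(T,V)$ and at most $1$.
\end{example}

\begin{example}\label{ex-max}
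Let $x_1,x_2,\dots$ be distinct points on a line $\ell\subset\P^2$, and let $\lambda_j=1/j$. Then $\sum_j\lambda_j^2<\infty$. Let $T$ be a closed positive $(1,1)$-current with $\nu(T,x_j)\ge\lambda_j$ for all $j$. If $\nu(T,\ell)=0$, Theorem \ref{th-main} with $Y=\ell$ and $R=[\ell]$ would give $\sum_j1/j<\infty$. Hence $\nu(T,\ell)>0$, and none of the points $x_j$ is a maximal component. So the maximality required in \cite[Problem 1.5]{DV} cannot be achieved in general.
\end{example}

\end{document}
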